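\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DLA}{\textsc{dla}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\rad}{\operatorname{rad}}

\title[DLA: finding the seed]
{Diffusion-limited aggregation:\\ finding the seed from one snapshot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
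We solve the root-finding problem for external Diffusion-Limited Aggregation
(\DLA{}) on $\Z^d$ with $d\ge3$. The maximizer of the Newtonian potential of
the aggregate stays within an almost surely finite distance of the seed
throughout the growth. For $d\ge4$, this distance exceeds $r$ with probability
at most $Ce^{-cr\log r}$, and no estimator improves the order of the exponent.
The upper bounds also hold for Euclidean \DLA{}. On $\Z^2$, we locate the seed
of an $n$-particle aggregate to within $O(\log n)$, and we give a necessary and
sufficient condition on the limiting aggregate for our estimator to stay bounded.
\end{abstract}
\maketitle

\section{Introduction}

In Diffusion-Limited Aggregation (\DLA{}), proposed by Witten and Sander
\cite{WS}, random walkers arrive one at a time from infinity and stick to a
cluster that began as a single seed. The branched shapes that result are
poorly understood. No growth exponent or scaling limit has been established on
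$\Z^d$ for any $d\ge2$.

We study an inverse problem. An observer is shown a large aggregate, placed
anywhere in space, with no record of the order of arrival. \emph{Can the
observer find the seed, with an error that does not grow with the size of the
aggregate?} For growing random trees this is the root-finding problem of
\cite{SZ,BDL}. To our knowledge it has not been resolved, or explicitly posed,
for \DLA{} on $\Z^d$. The methods used for trees do not apply, since the
observed set carries no genealogy. Nor is there a limit shape whose center one
could estimate.

Theorem~\ref{thm:center} gives a positive answer in every dimension $d\ge3$.
Theorem~\ref{thm:overlap} limits the accuracy of every estimator. Together they
determine the order of the best possible error when $d\ge4$, see
Corollary~\ref{cor:optimal}. Theorem~\ref{thm:plane} treats the plane, where
our answer is only partial, and Theorem~\ref{thm:euclid} treats Euclidean
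\DLA{}. The main tool is the harmonic cancellation that Dembo and Junge
\cite{DJ} recently used to show that the boundary of \DLA{} grows linearly.

\subsection{Lattice \DLA{}}

Let $A\subset\Z^d$ be finite, nonempty and connected. Write $\partial A$ for
the set of sites outside $A$ that have a neighbor in $A$, and put
$\overline A\coloneqq A\cup\partial A$. If $\tau$ is the hitting time of
$\overline A$ by simple random walk $(S_j)$, then the limit
\begin{equation}\label{eq:mu}
 \mu_A(y)\coloneqq\lim_{|z|\to\infty}\PP_z(S_\tau=y\mid\tau<\infty)
\end{equation}
exists and is a probability measure on $\partial A$
\cite[Propositions~6.5.4 and~6.6.1]{LL}. Lattice \DLA{} starts from $X_1=0$.
Given $A_n\coloneqq\{X_1,\dots,X_n\}$, the site $X_{n+1}$ has law $\mu_{A_n}$.
We set $\cF_n\coloneqq\sigma(X_1,\dots,X_n)$ and $A_\infty\coloneqq\bigcup_nA_n$.
The observer sees the set $A_n+z$ and has to estimate $z\in\Z^d$.

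Let $P$ be the transition operator of the walk. Let $\Phi$ be its Green
function $G$ when $d\ge3$, and minus its potential kernel $a$ when $d=2$, so
that $(I-P)\Phi=\ind_{\{0\}}$. The \emph{potential} of the aggregate is
\begin{equation}\label{eq:U}
 U_n(x)\coloneqq\sum_{y\in A_n}\Phi(x-y),\qquad x\in\Z^d.
\end{equation}
It has finitely many maximizers. We call the lexicographically largest one the
\emph{Newtonian center} and denote it by $Z_n$. Note that $Z_n\in A_n$:
otherwise $U_n$ would be harmonic at $Z_n$, and $Z_n+e_1$ would also be a
maximizer. The center of $A_n+z$ is $Z_n+z$, so $|Z_n|$ is the error made by
an observer who reports the Newtonian center.

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may
differ between occurrences. Put
\[
 \psi_3(r)\coloneqq r,\qquad \psi_d(r)\coloneqq r\log r\quad(d\ge4).
\]

\begin{theorem}\label{thm:center}
For every $d\ge3$ and $r\ge1$,
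\[
 \PP\Bigl(\sup_{n\ge1}|Z_n|\ge r\Bigr)\le Ce^{-c\psi_d(r)}.
\]
\end{theorem}

The bound holds for all stages of growth at once. It remains true when the
observer sees only a random fraction of the sites, see Remark~\ref{rmk:thin}.
Our second result shows that nearby seeds cannot always be told apart.

\begin{theorem}\label{thm:overlap}
Let $d\ge2$. For all integers $n>L\ge2$, there is a probability measure $\nu$
on finite subsets of $\Z^d$ such that
\[
 \PP(A_n+je_1\in\cdot\,)\ge e^{-CL\log L}\,\nu(\cdot),\qquad j=0,1,\dots,L.
\]
\end{theorem}

Let $r_d(\varepsilon)$ be the infimum of the radii $r$ for which some map
$\hat z$ from finite sets to points satisfies
\[
 \PP\bigl(|\hat z(A_n+z)-z|>r\bigr)\le\varepsilon
 \qquad\text{for all }n\text{ and }z.
\]
Similarly, let $K_d(\varepsilon)$ be the least $K$ for which some map $H$,
returning a list of at most $K$ sites, satisfies
$\PP(z\notin H(A_n+z))\le\varepsilon$ for all $n$ and $z$.

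\begin{corollary}\label{cor:optimal}
Let $d\ge3$ and $\ell\coloneqq\log(1/\varepsilon)$. For all small enough
$\varepsilon>0$,
\[
 \frac{c\,\ell}{\log\ell}\le r_d(\varepsilon)\le
 \begin{cases}C\ell,&d=3,\\ C\ell/\log\ell,&d\ge4,\end{cases}
 \qquad\text{and}\qquad
 \frac{c\,\ell}{\log\ell}\le K_d(\varepsilon)\le C\ell^d .
\]
\end{corollary}

Thus a polylogarithmic list suffices for \DLA{}. For the uniform attachment
tree, every such list must have size at least $e^{c\sqrt\ell}$ \cite{BDL}.

In the plane, the accuracy of $Z_n$ is governed by
\[
 \Sigma_n\coloneqq\sum_{y\in A_n}(1+|y|)^{-2},\qquad 1\le n\le\infty .
\]

\begin{theorem}\label{thm:plane}
Let $d=2$.

\noindent\textup{(a)} For all $r,q\ge1$,
\begin{equation}\label{eq:plane}
 \PP\bigl(|Z_n|\ge r\text{ and }\Sigma_n\le q\text{ for some }n\bigr)
 \le Ce^{-cr/q}.
\end{equation}
In particular, $\PP(\max_{k\le n}|Z_k|\ge r)\le Ce^{-cr/\log n}$ for all $n\ge2$.

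\noindent\textup{(b)} Almost surely, $\sup_n|Z_n|<\infty$ if and only if
$\Sigma_\infty<\infty$.
\end{theorem}

The condition $\Sigma_\infty<\infty$ holds if $A_\infty$ has mass dimension
less than two, as is widely believed. It also implies that $A_\infty$ has zero
density. Proving that $Z_n$ is bounded in the plane would therefore prove zero
density, which is open.

\subsection{Euclidean \DLA{}}

Let $d\ge3$. For a finite set $Y\subset\R^d$ of centers of unit balls, put
$\cO_Y\coloneqq\bigcup_{b\in Y}\overline B(b,2)$. Define $\mu_Y$ as in
\eqref{eq:mu}, with Brownian motion in place of the walk and $\cO_Y$ in place
of $\overline A$. The limit exists \cite[Theorem~3.46]{MP}. Euclidean \DLA{}
starts from $X_1=0$, and given $Y_n\coloneqq\{X_1,\dots,X_n\}$, the center
$X_{n+1}$ has law $\mu_{Y_n}$. Distinct centers are at distance at least $2$.

The observer maximizes a truncated Newtonian potential over the grid
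$d^{-1}\Z^d$. Seen from the seed, this grid is an unknown translate $\LL$ of
$d^{-1}\Z^d$. Set $g(x)\coloneqq\max(|x|,1)^{2-d}$, and let $Z_n^{\LL}$ be the
lexicographically largest maximizer of $\sum_{y\in Y_n}g(x-y)$ over $x\in\LL$.

\begin{theorem}\label{thm:euclid}
For every $d\ge3$, every translate $\LL$ of $d^{-1}\Z^d$, and every $r\ge1$,
\[
 \PP\Bigl(\sup_{n\ge1}|Z^{\LL}_n|\ge r\Bigr)\le Ce^{-c\psi_d(r)}.
\]
\end{theorem}

\subsection{Past results}

Shah and Zaman \cite{SZ} studied detection of the source of an infection
spreading on a tree. Bubeck, Devroye and Lugosi \cite{BDL} showed that the
first vertex of a uniform or preferential attachment tree can be placed in a
list whose size does not depend on the size of the tree. The closest work we
know with a spatial growth rule is that of Brandenberger, Marcussen, Mossel and
Sudan \cite{BMMS} on random nearest neighbor trees. In these works the observer
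is given a tree.

For \DLA{}, Kesten \cite{K87,K90} bounded the radius of $A_n$ from above. Dembo
and Junge \cite{DJ} proved that $A_n$ has linearly many boundary edges, and that
$A_\infty$ leaves a positive fraction of a large cube vacant with high
probability. These results do not identify any point of the aggregate.

Our estimator has a deterministic precursor. In Hele-Shaw flow, the fluid
analogue of \DLA{}, harmonic moments are conserved \cite{Ri}. Entov and Etingof
\cite{EE} used this conservation to show that a contracting bubble disappears
at an extremum of its Newtonian potential. We show that the corresponding point
survives the noise of \DLA{} with bounded error. Martingales built from harmonic
functions are also central to the study of internal \DLA{} \cite{JLS}.

\subsection{Further questions}

We do not know whether some estimator has bounded error on $\Z^2$. By
Theorem~\ref{thm:plane}, a proof that avoids the zero density problem needs a
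different statistic. On $\Z^3$, our bounds on $r_3(\varepsilon)$ differ by a
factor of $\log\log(1/\varepsilon)$. For $d\ge3$, it would be interesting to find
the exponent of $\log(1/\varepsilon)$ in $K_d(\varepsilon)$, and to decide
whether $Z_n$ is eventually constant.

\subsection{Organization}

Section~\ref{sec:ideas} explains the method. Section~\ref{sec:center} derives
Theorem~\ref{thm:center} from four lemmas, whose proofs are in
Section~\ref{sec:lemmas}. Section~\ref{sec:overlap} contains the lower bounds.
Sections~\ref{sec:plane} and~\ref{sec:euclid} treat the planar and Euclidean
models.

\section{Proof Ideas}\label{sec:ideas}

\subsection{Lattice \DLA{}}

We take two ideas from \cite{DJ}. The first is that a difference of translates
of $\Phi$ has mean zero under $\mu_A$ when all its poles lie in $\overline A$
\cite[Lemma~3.3]{DJ}. The second is that a site is attached at most once, so
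the squared increments of the resulting martingale add up to at most a
deterministic sum over the lattice \cite[Section~5]{DJ}.

The kernel in \cite{DJ} is a second difference of $\Phi$, evaluated at occupied
sites. We compare the values of $U_n$ at two distant sites, and we also follow
a site before it is occupied. Up to a term that turns out to be favorable,
\begin{equation}\label{eq:idea}
 U_n(0)-U_n(x)=\sum_{k<n}D_{A_k}(x)+\text{martingale},
\end{equation}
where $D_A(x)\ge0$ vanishes on $\overline A$. So a site loses potential relative
to the seed until the aggregate reaches it. From then on the cancellation
preserves this loss, apart from noise.

Suppose that $|x|$ is of order $r$. A branching comparison shows that the sum
in \eqref{eq:idea} is at least of order $r$ when $d\ge3$. The variance of the
martingale over the entire future is $O(r)$ for $d=3$ and $O(\log r)$ for
$d\ge4$. Neither estimate requires information on the shape of $A_n$, and
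together they give an exponential tail for $|Z_n|$.

Attachments close to the seed have increments of order one, and this limits
the argument to exponential tails. To reach $e^{-cr\log r}$, we compare
$U_n(x)$ with the average of $U_n$ over the first $\sqrt r$ particles. The
positive increments then become small. The negative increments remain large,
but the one-sided inequality we use does not require a bound on them.

In the plane the sum in \eqref{eq:idea} is at least of order $r^{3/2}$. Distant
particles contribute noise of order $r\sqrt{\Sigma_n}$, and the two balance
when $r$ is of order $\Sigma_n$. For the lower bound, the first particles form
a straight segment with probability at least $e^{-CL\log L}$. The later growth
then carries no information on which site of the segment came first.

\subsection{Euclidean \DLA{}}

The cancellation holds for Brownian motion as well, and the separation of the
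centers replaces the fact that lattice sites are distinct. Evaluating the
cancellation identity at a center bounds the probability of attaching to that
ball, which is all that the branching comparison needs.

\section{Lattice \DLA{} Bounded Center: Proof of Theorem~\ref{thm:center}}
\label{sec:center}

We first state four lemmas, postponing their proofs to
Section~\ref{sec:lemmas}. The first three hold for all $d\ge2$. We use the
expansions \cite[Theorems~4.3.1 and~4.4.4]{LL}
\begin{equation}\label{eq:asymp}
 G(x)=a_d|x|^{2-d}+O(|x|^{-d}),\qquad
 a(x)=\tfrac2\pi\log|x|+\kappa+O(|x|^{-2}),
\end{equation}
where $a_d>0$ and $\kappa$ are constants. Write
$\rad(A)\coloneqq\max_{y\in A}|y|$ and $\mu_A(f)\coloneqq\sum_y\mu_A(y)f(y)$.
For a finite connected set $A\ni0$, define
\[
 D_A(x)\coloneqq\sum_y\mu_A(y)\bigl(\Phi(y)-\Phi(y-x)\bigr),\qquad
 \gamma(A)\coloneqq\begin{cases}\mu_A(G),&d\ge3,\\ 1,&d=2.\end{cases}
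\]
For $d\ge3$, the number $\gamma(A)$ is the reciprocal of the capacity of
$\overline A$.

\begin{lemma}\label{lem:cancel}
The function $D_A$ is nonnegative, vanishes on $\overline A$, and satisfies
$(P-I)D_A=\mu_A$. There is $r_0=r_0(d)\ge8$ such that
\begin{equation}\label{eq:far}
 D_A(x)\ge\gamma(A)/2\qquad\text{whenever}\quad
 r\ge r_0,\quad \rad(\overline A)\le r/4,\quad |x|\ge r.
\end{equation}
If $d\ge3$, then $\max_y\mu_A(y)\le\gamma(A)\le G(0)$.
\end{lemma}

The next lemma shows that \eqref{eq:far} applies for a long time. Set
\[
 \sigma_r\coloneqq\min\{n:\rad(\overline A_n)>r/4\},\qquad
 T_r\coloneqq\sum_{k=1}^{\sigma_r-1}\gamma(A_k).
\]
The stopping time $\sigma_r$ is bounded, because $|A_n|=n$.

\begin{lemma}\label{lem:slow}
Let $r\ge r_0$. If $d\ge3$ and $0<s\le r/(16d)$, then
\begin{equation}\label{eq:slow}
 \PP(T_r\le s)\le(16de\,s/r)^{r/8}.
\end{equation}
If $d=2$, then $\PP(T_r\le c_0r^{3/2})\le Ce^{-cr}$ for an absolute constant
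$c_0>0$.
\end{lemma}

For an integer $m\ge1$ and a bounded $\cF_m$-measurable function $f$ on $\Z^d$,
put
\[
 M_n(f)\coloneqq\sum_{k=m}^{n-1}\bigl(f(X_{k+1})-\mu_{A_k}(f)\bigr),\qquad
 Q_n(f)\coloneqq\sum_{k=m}^{n-1}f(X_{k+1})^2.
\]
The sites $X_k$ are distinct, so $Q_n(f)\le\|f\|_2^2$ for all $n$.

\begin{lemma}\label{lem:dev}
Let $\lambda,s,q>0$ be constants with $\lambda\sup f\le1/2$ almost surely. Then
\[
 \PP\bigl(M_n(f)\le-s\text{ and }Q_n(f)\le q\text{ for some }n\ge m\bigr)
 \le e^{-\lambda s+\lambda^2q}.
\]
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $d\ge3$, $r\ge2$ and $|w|,|x|\le2r$. Then
\begin{equation}\label{eq:l2}
 \sum_y\bigl(G(y-w)-G(y-x)\bigr)^2\le
 \begin{cases}Cr,&d=3,\\ C\log r,&d\ge4.\end{cases}
\end{equation}
Moreover, every set $S$ of $m$ sites satisfies
\begin{equation}\label{eq:sup}
 \sup_y\frac1m\sum_{w\in S}G(y-w)\le Cm^{-1+2/d}.
\end{equation}
\end{lemma}

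\begin{proof}[Proof of Theorem~\ref{thm:center}]
It is enough to show that, for all large $r$,
\begin{equation}\label{eq:dyadic}
 \PP\bigl(r\le|Z_n|<2r\text{ for some }n\bigr)\le Ce^{-c\psi_d(r)}.
\end{equation}
Indeed, we can then sum over the radii $2^jr$ and enlarge $C$ to cover bounded
$r$. Choose
\[
 (m,s)\coloneqq\begin{cases}(1,\ r/300),&d=3,\\
 (\lceil r^{1/2}\rceil,\ r^{9/10}),&d\ge4.\end{cases}
\]
In both cases \eqref{eq:slow} gives
\begin{equation}\label{eq:Tr}
 \PP(T_r\le s)\le e^{-c\psi_d(r)}.
\end{equation}
For a site $x$ with $r\le|x|<2r$, define the $\cF_m$-measurable function
\[
 f_x(y)\coloneqq\frac1m\sum_{w\in A_m}G(y-w)-G(y-x).
\]

Suppose that $Z_n=x$. Then $x\in A_n$, so $n\ge\sigma_r$. Also $\sigma_r>m$,
since $\rad(\overline A_m)\le m\le r/4$. As $x$ maximizes $U_n$,
\begin{equation}\label{eq:max}
 \sum_{k=1}^nf_x(X_k)=\frac1m\sum_{w\in A_m}U_n(w)-U_n(x)\le0.
\end{equation}
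For $k\le m$ and $w\in A_m$, we have $|X_k-w|\le2m$ and $|X_k-x|\ge r-m$. By
\eqref{eq:asymp}, the first $m$ terms on the left of \eqref{eq:max} are
therefore nonnegative. For $k\ge m$, the function $D_{A_k}$ vanishes on $A_m$,
so
\[
 \mu_{A_k}(f_x)=D_{A_k}(x)-\frac1m\sum_{w\in A_m}D_{A_k}(w)=D_{A_k}(x).
\]
This is always nonnegative, and it is at least $\gamma(A_k)/2$ for
$k<\sigma_r$. Subtracting these means from \eqref{eq:max}, we obtain
\begin{equation}\label{eq:key}
 M_n(f_x)\le-\frac12\sum_{k=m}^{\sigma_r-1}\gamma(A_k)
 \le-\frac12\bigl(T_r-(m-1)G(0)\bigr).
\end{equation}
On $\{T_r>s\}$, the right side is at most $-s/4$ for large $r$. Hence the
probability in \eqref{eq:dyadic} is at most
\begin{equation}\label{eq:union}
 \PP(T_r\le s)+\sum_{r\le|x|<2r}\PP\Bigl(\inf_{n\ge m}M_n(f_x)\le-s/4\Bigr).
\end{equation}

By convexity, the bound \eqref{eq:l2} also holds for $\|f_x\|_2^2$. When $d=3$,
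we have $\sup f_x\le G(0)$. Lemma~\ref{lem:dev}, with $q=Cr$ and a small enough
constant $\lambda$, bounds each term of the sum by
\[
 \exp\bigl(-\lambda r/1200+C\lambda^2r\bigr)\le e^{-cr}.
\]
When $d\ge4$, the bound \eqref{eq:sup} gives
$\sup f_x\le Cm^{-1/2}\le Cr^{-1/4}$. We may thus take $\lambda=r^{1/5}$ and
$q=C\log r$, and each term is at most
\[
 \exp\bigl(-r^{11/10}/4+Cr^{2/5}\log r\bigr).
\]
The sum in \eqref{eq:union} has at most $Cr^d$ terms. Together with
\eqref{eq:Tr}, this proves \eqref{eq:dyadic}.
\end{proof}

\begin{remark}\label{rmk:thin}
Suppose that each site is visible independently with probability $p>0$, and
restrict the sum in \eqref{eq:U} to visible sites. Theorem~\ref{thm:center}
still holds, with constants depending on $p$ and with the supremum taken over
those $n$ for which some site of $A_n$ is visible. Indeed, the center is then a
visible site. In \eqref{eq:max} and Lemma~\ref{lem:dev}, each $f(X_k)$ is
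multiplied by an independent Bernoulli variable and each conditional mean by
$p$. The only effect is a factor $p$ in the bounds \eqref{eq:key}.
\end{remark}

\section{Proofs of the lattice lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
The first step is the optional stopping argument of \cite[Lemma~3.3]{DJ},
applied to a first difference of $\Phi$. Fix $x\in\overline A$ and let
$f(y)\coloneqq\Phi(y)-\Phi(y-x)$. This function is harmonic off $\overline A$.
By \eqref{eq:asymp}, it is bounded and $|f(z)|=O_x(|z|^{1-d})$. If $d=2$, then
$\tau$ is finite almost surely. If $d\ge3$, then $f(S_j)\to0$ almost surely. In
both cases, bounded convergence for the martingale $f(S_{j\wedge\tau})$ gives
\[
 \EE_z\bigl[f(S_\tau);\,\tau<\infty\bigr]=f(z).
\]
For $d\ge3$, we have $\PP_z(\tau<\infty)\ge G(z)/G(0)\ge c|z|^{2-d}$, because
$0\in A$. So for every $d\ge2$,
\[
 \EE_z[f(S_\tau)\mid\tau<\infty]=O_x(|z|^{-1}).
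\]
Letting $|z|\to\infty$ shows that $D_A(x)=\mu_A(f)=0$.

The identity $(P-I)D_A=\mu_A$ follows from $(I-P)\Phi=\ind_{\{0\}}$. Thus $D_A$
is harmonic off $\overline A$ and vanishes on $\overline A$. At infinity it
tends to $\gamma(A)>0$ if $d\ge3$, and to $+\infty$ if $d=2$. The minimum
principle gives $D_A\ge0$.

If $|y|\le r/4$ and $|x|\ge r$, then $|y-x|\ge3r/4$. Since $3^{2-d}<1/2$ for
$d\ge3$, and $(2/\pi)\log3>1/2$, the expansions \eqref{eq:asymp} show that for
large $r$,
\[
 G(y-x)\le G(y)/2\quad(d\ge3),\qquad a(y-x)\ge a(y)+1/2\quad(d=2).
\]
Averaging over $\mu_A$ proves \eqref{eq:far}.

Finally, let $d\ge3$ and $x\in\partial A$. From $D_A(x)=0$ and $G(0)\ge1$ we get
\[
 \gamma(A)=\sum_y\mu_A(y)G(y-x)\ge\mu_A(x).
\]
The bound $\gamma(A)\le G(0)$ holds because $G\le G(0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
This is a standard comparison with a branching process. Fix $\theta\ge1$ and put
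\[
 W_n\coloneqq\sum_{y\in A_n}\theta^{|y|},\qquad
 b_n\coloneqq\max_y\mu_{A_n}(y).
\]
Every site of $\partial A_n$ is one of the $2d$ neighbors of a site of $A_n$.
Hence $\EE[W_{n+1}\mid\cF_n]\le(1+2d\theta b_n)W_n$, and
\begin{equation}\label{eq:W}
 W_n\exp\Bigl(-2d\theta\sum_{k=1}^{n-1}b_k\Bigr)
\end{equation}
is a nonnegative supermartingale with initial value $1$. Note that
$W_{\sigma_r}\ge\theta^{r/4-1}\ge\theta^{r/8}$.

If $d\ge3$, then $b_k\le\gamma(A_k)$. Optional stopping at $\sigma_r$ gives
\[
 \PP(T_r\le s)\le\theta^{-r/8}e^{2d\theta s},
\]
and the choice $\theta=r/(16ds)$ yields \eqref{eq:slow}.

For $d=2$ we use Kesten's form of the Beurling estimate \cite{K87}, see also
\cite[Section~2.5]{La}. It states that in a finite connected subset of $\Z^2$
of diameter $\rho\ge1$, each point has harmonic measure from infinity at most
$C\rho^{-1/2}$. Let $\sigma'\coloneqq\sigma_{r/2}$. Applied to $\overline A_k$,
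the estimate gives $b_k\le C_1r^{-1/2}$ for all $k\ge\sigma'$.

Take $\theta=e$. Since $A_{\sigma'}\subset\overline A_{\sigma'-1}$ has radius at
most $r/8$, we have $W_{\sigma'}\le Cr^2e^{r/8}$. Using \eqref{eq:W} between
the times $\sigma'$ and $\sigma_r$, we obtain
\[
 \PP(\sigma_r-\sigma'\le s)\le Cr^2\exp\bigl(-r/8+4eC_1sr^{-1/2}\bigr).
\]
Since $T_r=\sigma_r-1\ge\sigma_r-\sigma'$, the claim follows with
$c_0=1/(64eC_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
We use the exponential supermartingale of \cite[Section~5]{DJ}, observing that
it needs only a one-sided bound on the increments. The inequality
$e^{-u-u^2}\le1-u$ holds for every $u\le1/2$, including all negative $u$.
With $u=\lambda f(X_{k+1})$, it gives
\[
 \EE\bigl[e^{-u-u^2}\mid\cF_k\bigr]\le1-\lambda\mu_{A_k}(f)
 \le e^{-\lambda\mu_{A_k}(f)}.
\]
Thus $\exp(-\lambda M_n(f)-\lambda^2Q_n(f))$, $n\ge m$, is a nonnegative
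supermartingale that starts at $1$. On the event in question it reaches
$e^{\lambda s-\lambda^2q}$, so the maximal inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By \eqref{eq:asymp}, we have $G(y)\le C(1+|y|)^{2-d}$. The terms of
\eqref{eq:l2} with $|y|\le8r$ therefore add up to at most
$C\sum_{|y|\le10r}(1+|y|)^{4-2d}$, which satisfies the stated bound. For
$|y|>8r$, the expansion \eqref{eq:asymp} gives
\[
 |G(y-w)-G(y-x)|\le Cr|y|^{1-d},
\]
so these terms contribute at most $Cr^{4-d}$.

For \eqref{eq:sup}, the sites within distance $m^{1/d}$ of $y$ contribute at
most $Cm^{2/d}$ to the sum. Each of the remaining sites contributes at most
$Cm^{-1+2/d}$.
\end{proof}

\section{Lattice \DLA{} Indistinguishable Seeds: Proof of Theorem~\ref{thm:overlap}}
\label{sec:overlap}

Let $I_k\coloneqq\{0,e_1,\dots,(k-1)e_1\}$. We claim that
\begin{equation}\label{eq:tip}
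 \mu_{I_k}(ke_1)\ge ck^{-2},\qquad k\ge1.
\end{equation}
Write $D=D_{I_k}$. By Lemma~\ref{lem:cancel}, we have $D\ge0$ and $D(ke_1)=0$,
so
\[
 \mu_{I_k}(ke_1)=PD(ke_1)\ge\frac1{2d}\,D\bigl((k+1)e_1\bigr).
\]
Let $\rho\coloneqq\lceil\max(r_0,4k)\rceil$. Start a walk at $(k+1)e_1$ and stop
it when its first coordinate equals $k$ or $\rho$. The second case has
probability $1/(\rho-k)$, and in that case \eqref{eq:far} applies at the
stopping position. The function $D$ is nonnegative and harmonic on
$\{x_1>k\}$. Optional stopping and Fatou's lemma give
\[
 D\bigl((k+1)e_1\bigr)\ge\frac{\gamma(I_k)}{2(\rho-k)}.
\]
Since $\gamma(I_k)\ge\max_y\mu_{I_k}(y)\ge1/(2dk)$ in every dimension, this
proves \eqref{eq:tip}.

Now let $\nu$ be the law of the aggregate with $n$ sites grown from the initial
set $I_{L+1}$. The set $A_n+je_1$ is distributed as \DLA{} grown from the seed
$je_1$. Require this process to extend along the axis until it reaches $Le_1$,
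and then in the opposite direction until it reaches $0$. By \eqref{eq:tip} and
the symmetries of the lattice, this has probability at least
\[
 \prod_{k=1}^Lck^{-2}\ge e^{-CL\log L}.
\]
On this event the aggregate of size $L+1$ is $I_{L+1}$. By the Markov property,
the aggregate of size $n$ then has law $\nu$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
For the upper bounds, choose $r$ so that the bound in Theorem~\ref{thm:center}
is at most $\varepsilon$. Report the Newtonian center, or the list of all sites
within distance $r$ of it.

For the lower bounds, let $\hat z$ be any estimator and let $r\ge1$. Take
$L=\lfloor2r\rfloor+1$ and $n>L$. No point is within distance $r$ of both $0$
and $Le_1$. So for one of these two values of $z$, the event $|\hat z-z|>r$ has
$\nu$-probability at least $1/2$. By Theorem~\ref{thm:overlap}, the error
probability for that seed is at least $\frac12e^{-CL\log L}$. If it is at most
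$\varepsilon$, and $\varepsilon$ is small, then $r\ge c\ell/\log\ell$.

For a list of $K$ sites, take $L=2K$. The list omits more than half of
$I_{L+1}$, so some $je_1$ is omitted with $\nu$-probability at least $1/2$. We
conclude in the same way.
\end{proof}

\section{Planar \DLA{}: Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

In this section $d=2$, and $M_n$ and $Q_n$ are defined with $m=1$.

\smallskip\noindent(a). Let $r$ be large and $r\le|x|<2r$. Set
$f_x(y)\coloneqq a(y-x)-a(y)$. Then $f_x(X_1)=a(x)\ge0$ and
$\mu_{A_k}(f_x)=D_{A_k}(x)$. As in \eqref{eq:max} and \eqref{eq:key},
\begin{equation}\label{eq:key2}
 Z_n=x\quad\Longrightarrow\quad M_n(f_x)\le-T_r/2 .
\end{equation}
The function $f_x$ is not square summable, so we remove its dipole part. Define
\[
 h(y)\coloneqq-\frac2\pi\,\frac y{|y|^2}\,\ind_{\{|y|>8r\}}\in\R^2,\qquad
 \tilde f_x\coloneqq f_x-x\cdot h.
\]
By \eqref{eq:asymp} and Taylor's formula, $|\tilde f_x(y)|\le Cr^2|y|^{-2}$ for
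$|y|>8r$. For $|y|\le8r$,
\[
 |\tilde f_x(y)|\le C\Bigl(1+\log\frac{11r}{1+|y|}+\log\frac{11r}{1+|y-x|}\Bigr).
\]
Consequently, $\|\tilde f_x\|_2^2\le Cr^2$ and $\sup|\tilde f_x|\le C\log r$.

Put $s\coloneqq c_0r^{3/2}$. By Lemma~\ref{lem:slow}, we have $T_r>s$ outside an
event of probability $Ce^{-cr}$. If $T_r>s$ and $Z_n=x$, then \eqref{eq:key2}
and $|x_1|+|x_2|\le4r$ imply that
\[
 M_n(\tilde f_x)\le-\frac s4\qquad\text{or}\qquad
 \max_{i=1,2}|M_n(h_i)|\ge s'\coloneqq\frac{s}{16r}.
\]
For the first alternative, apply Lemma~\ref{lem:dev} with
$\lambda=c_1r^{-1/2}$, where $c_1$ is a small constant. The probability that it
occurs for some $n$ and some $x$ is at most
\[
 Cr^2\exp\bigl(-c_0c_1r/4+Cc_1^2r\bigr)\le Ce^{-cr}.
\]
The second alternative does not involve $x$. We have
$Q_n(\pm h_i)\le\Sigma_n$ and $\sup|h_i|\le1/r$. Apply Lemma~\ref{lem:dev} to
the four functions $\pm h_i$ with $\lambda=s'/(2q)$, which is admissible for
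large $r$ because $q\ge1$. The probability that the second alternative occurs
for some $n$ with $\Sigma_n\le q$ is then at most
\[
 4\exp\bigl(-(s')^2/(4q)\bigr)\le4e^{-cr/q}.
\]

We have proved \eqref{eq:plane} for large $r$, with $r\le|Z_n|<2r$ in place of
$|Z_n|\ge r$. If also $r\ge q$, summing over the radii $2^jr$ gives
\eqref{eq:plane}. In the remaining cases $r/q$ is bounded, and we enlarge $C$.

For the last assertion, the sites with $|y|\le\sqrt n$ contribute at most
$C\log n$ to $\Sigma_n$, and the other sites contribute at most $1$. Thus
$\Sigma_k\le C\log n$ for all $k\le n$.

\smallskip\noindent(b). Letting $r\to\infty$ in \eqref{eq:plane}, for each
integer $q$, shows that $Z_n$ is almost surely bounded on
$\{\Sigma_\infty<\infty\}$.

For the converse, fix $x\in\Z^2$ and $i\in\{1,2\}$, and put
\[
 \phi_{x,i}(y)\coloneqq a(y-x)-a(y-x-e_i),\qquad
 N_n(x,i)\coloneqq U_n(x+e_i)-U_n(x)=\sum_{k=1}^n\phi_{x,i}(X_k).
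\]
By \eqref{eq:asymp},
\begin{equation}\label{eq:phi}
 \phi_{x,i}(y)=\frac2\pi\,\frac{y_i}{|y|^2}+O_x(|y|^{-2}).
\end{equation}
Moreover, $\mu_{A_k}(\phi_{x,i})=D_{A_k}(x)-D_{A_k}(x+e_i)$, which vanishes as
soon as $x\in A_k$. In particular, $N_n(0,i)$ is a martingale with bounded
increments.

By \eqref{eq:phi}, the function $f\coloneqq\phi_{x,i}-\phi_{0,i}$ lies in
$\ell^2(\Z^2)$. Lemma~\ref{lem:dev}, applied to $\pm f$, gives
$\sup_n|M_n(f)|<\infty$ almost surely. If $x\in A_\infty$, only finitely many of
the means $\mu_{A_k}(f)$ are nonzero. Hence, almost surely,
\begin{equation}\label{eq:compare}
 \sup_n|N_n(x,i)-N_n(0,i)|<\infty\qquad\text{for all }x\in A_\infty
 \text{ and }i\in\{1,2\}.
\end{equation}

The four differences $U_n(Z_n)-U_n(Z_n\pm e_i)$ are nonnegative, and their sum
is $4(I-P)U_n(Z_n)=4$. So $|N_n(Z_n,i)|\le4$. If the sequence $Z_n$ is bounded,
it takes finitely many values, all in $A_\infty$. Then \eqref{eq:compare} shows
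that both martingales $N_n(0,i)$ are bounded.

A martingale with bounded increments has square summable increments almost
surely on the event that it is bounded. To see this, stop it on leaving
$[-j,j]$, which makes it bounded in $L^2$, and take the union over $j$.
Therefore, almost surely on $\{\sup_n|Z_n|<\infty\}$,
\[
 \sum_{y\in A_\infty}\bigl(\phi_{0,1}(y)^2+\phi_{0,2}(y)^2\bigr)<\infty.
\]
By \eqref{eq:phi}, the summand is asymptotic to $4\pi^{-2}|y|^{-2}$, so
$\Sigma_\infty<\infty$. \qed

\section{Euclidean \DLA{}: Proof of Theorem~\ref{thm:euclid}}\label{sec:euclid}

We establish the counterparts of the four lemmas and then repeat the argument
of Section~\ref{sec:center}. For a finite set of centers $Y\ni0$, define
\[
 D_Y(x)\coloneqq\int\bigl(g(y)-g(y-x)\bigr)\,\mu_Y(dy),\qquad
 \gamma(Y)\coloneqq\int g\,d\mu_Y\le1.
\]

\smallskip\noindent\emph{Cancellation.} Let $\tau$ be the hitting time of
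$\cO_Y$ by Brownian motion $\beta$. The function $g(\cdot-x)$ is bounded,
superharmonic, and tends to zero at infinity. Optional stopping gives
\[
 \EE_z\bigl[g(\beta_\tau-x);\,\tau<\infty\bigr]\le g(z-x).
\]
Equality holds if $x$ is within distance $1/2$ of $Y$, since $g(\cdot-x)$ is
then harmonic on a neighborhood of the closure of $\R^d\setminus\cO_Y$. In
particular it holds for $x=0$. Now $g(z)-g(z-x)=O_x(|z|^{1-d})$, whereas
$\PP_z(\tau<\infty)\ge(2/|z|)^{d-2}$ for $|z|\ge2$. Subtracting, conditioning on
$\tau<\infty$, and letting $|z|\to\infty$, we find that $D_Y\ge0$ everywhere and
that $D_Y=0$ within distance $1/2$ of $Y$.

If $\cO_Y\subset\overline B(0,r/4)$ and $|x|\ge r$, then
$g(y-x)\le3^{2-d}g(y)$ on $\partial\cO_Y$. Hence $D_Y(x)\ge\gamma(Y)/2$. For a
center $b\in Y$, the identity $D_Y(b)=0$ gives
\begin{equation}\label{eq:ball}
 2^{2-d}\mu_Y\bigl(\partial B(b,2)\bigr)\le\int g(y-b)\,\mu_Y(dy)=\gamma(Y).
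\end{equation}

\smallskip\noindent\emph{Speed of growth.} Let $\sigma_r$ be the first $n$ with
$\cO_{Y_n}\not\subset\overline B(0,r/4)$, and let
$T_r\coloneqq\sum_{k<\sigma_r}\gamma(Y_k)$. The time $\sigma_r$ is bounded
because the centers are separated. For $\theta\ge1$, put
$W_n\coloneqq\sum_{y\in Y_n}\theta^{|y|/2}$. Each new center lies on
$\partial B(b,2)$ for some earlier center $b$, so \eqref{eq:ball} yields
\[
 \EE[W_{n+1}\mid\cF_n]\le\bigl(1+2^{d-2}\theta\,\gamma(Y_n)\bigr)W_n.
\]
For $r\ge16$ we have $W_{\sigma_r}\ge\theta^{r/16}$. Arguing as in
Lemma~\ref{lem:slow}, with $\theta=r/(2^{d+2}s)$, we obtain
\[
 \PP(T_r\le s)\le(2^{d+2}e\,s/r)^{r/16},\qquad 0<s\le2^{-d-2}r.
\]
Thus \eqref{eq:Tr} holds for large $r$, with the same values of $s$ as before.

\smallskip\noindent\emph{Martingale and kernel bounds.} The proof of
Lemma~\ref{lem:dev} needs no change. The proof of Lemma~\ref{lem:kernel} used
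only the decay of $G$ and of its differences, which $g$ shares, and the fact
that a ball of radius $\rho\ge1$ contains at most $C\rho^d$ sites. So
\eqref{eq:l2} and \eqref{eq:sup} hold for $g$, with the sums taken over any set
whose points are at mutual distance at least $1$.

\smallskip\noindent\emph{Conclusion.} Choose $m$ as in
Section~\ref{sec:center}. For $k\le m$, let $w_k$ be the lexicographically first
point of $\LL$ nearest to $X_k$. Then $|w_k-X_k|<1/2$, so the points $w_k$ are
at mutual distance at least $1$ and satisfy $|w_k|\le2m$. For $x\in\LL$ with
$r\le|x|<2r$, set
\[
 f_x(y)\coloneqq\frac1m\sum_{k=1}^mg(y-w_k)-g(y-x).
\]
Let $r$ be large, so that $m<\sigma_r$. If $n<\sigma_r$, then
$g(y-x)<g(y-w_1)$ for every $y\in Y_n$, and $x$ is not a maximizer. Thus
$Z^{\LL}_n=x$ forces both $n\ge\sigma_r$ and $\sum_{k\le n}f_x(X_k)\le0$.

The first $m$ terms of this sum are nonnegative. For $k\ge m$, the mean of
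$f_x$ under $\mu_{Y_k}$ is $D_{Y_k}(x)$. This gives \eqref{eq:key}, with $1$ in
place of $G(0)$. There are at most $Cr^d$ choices of $x$, and the bounds on
$\sup f_x$ and $Q_n(f_x)$ are as before. The estimates following
\eqref{eq:union} therefore complete the proof. \qed

\end{document}
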